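\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BA}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\Zl}{\mathbf{Z}_{\ell}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cores}{cor}
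\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\spe}{sp}

\begin{document}
\title{Galois groups over complements of smooth plane curves
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Abhyankar's conjecture on the Galois groups of \'etale coverings of affine varieties fails for the complement of a generic plane curve, in every degree $d\ge 4$ that is not a power of the characteristic.

Using Artin-Schreier coverings, we construct solvable groups that occur for a smooth curve with a total flex and not for a generic curve of the same degree. Thus the Galois groups over an affine surface are not determined by its topological type.
\end{abstract}

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and $U$ a smooth connected affine variety over $k$. Let $\pi_{A}(U)$ denote the set of isomorphism classes of finite quotients of the \'etale fundamental group $\pi_{1}(U)$. For a finite group $G$, let $p(G)$ be the subgroup generated by the $p$-subgroups of $G$. In its general form, Abhyankar's conjecture (\cite[4.2]{ab1}, see \cite[Conjecture 3.1]{hops} and \cite{ha3}) predicts that
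\begin{equation}
\label{abhy}
G\in \pi_{A}(U)\quad \text{if and only if}\quad G/p(G)\in \pi_{A}(U),
\end{equation}
the right-hand side being read off from the topology of a corresponding complex variety. Raynaud (\cite{ra}) and Harbater (\cite{ha1}) have proved this for curves. In particular, the set $\pi_{A}(U)$ of an affine curve depends only on the genus and the number of punctures.

In higher dimension, Abhyankar (\cite{ab3}, \cite{ab4}) has formulated local and global conjectures for divisors with normal crossings. Harbater, van der Put and Guralnick (\cite{hp}) have disproved them, for example for three lines in the plane, by showing that $p(G)$ must have an abelian supplement in $G$. This condition comes from the crossing points of the boundary, and it is automatic if $G/p(G)$ is cyclic. For a smooth boundary, Harbater-Stevenson (\cite{hs}) have proved the local conjecture. To our knowledge, two questions have remained open. The first is whether (\ref{abhy}) holds for the complement of a smooth plane curve. The second is whether $\pi_{A}$ of an affine surface is given by some corrected criterion that still depends only on the topological type of the surface and its boundary. We answer both in the negative. The proof of the following theorem is completed in Section \ref{secproof}.

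\begin{thm}
\label{mainthm}
Assume that $k$ is not algebraic over $\BF_{p}$. Let $d\ge 4$ be an integer that is not a power of $p$. Then there exists a smooth curve $C\subset \BP^{2}_{k}$ of degree $d$ with the following properties:
\begin{enumerate}
\item There is a finite solvable group $G$ such that $G/p(G)$ belongs to $\pi_{A}(\BP^{2}-C)$ and $G$ does not.
\item For every smooth curve $C'\subset \BP^{2}_{k}$ of degree $d$ with a total flex, there is a finite solvable group that belongs to $\pi_{A}(\BP^{2}-C')$ and not to $\pi_{A}(\BP^{2}-C)$.
\end{enumerate}
Every curve of degree $d$ whose coefficients are algebraically independent over $\BF_{p}$ has these properties.
\end{thm}

Here a total flex is a point at which the tangent line meets the curve with multiplicity $d$. Smooth curves with a total flex exist for all $d$ and $p$. The pairs $(\BP^{2},C)$ and $(\BP^{2},C')$ are fibers of one smooth proper family of pairs over a connected base, and this family lifts to characteristic $0$. Hence (ii) excludes every topological criterion.

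The hypothesis that $d$ is not a power of $p$ is necessary. If $d$ is a power of $p$, then $\BP^{2}-C$ has no non-trivial Galois covering of degree prime to $p$ (\cite{ab2}), and (\ref{abhy}) follows from Raynaud's theorem by pulling back along a pencil containing $C$. We do not decide (\ref{abhy}) for conics and cubics of degree prime to $p$, nor for curves defined over $\overline{\BF}_{p}$.

The obstruction is of Noether-Lefschetz type. Let $\ell\neq p$ be a prime dividing $d$ and $n$ the largest power of $\ell$ dividing $d$. We use groups $G$ with a quotient $\BZ/n\BZ$ such that a $G$-covering produces a cohomology class of degree $2$ and order $n$ on the complement of the cone over $C$. After passing to the cyclic covering of degree $n$, this class vanishes on all commuting pairs in the absolute Galois group. For a generic curve, the classes with this property form a subgroup stable under monodromy. We show that this subgroup has no element of order $n$ by degenerating $C$ to a union of bitangent conics. In contrast, the tangent line at a total flex splits in the cyclic covering. A component of its inverse image gives the required class, and we realize it on a finite quotient of the fundamental group by an Artin-Schreier covering.

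The relation between commuting pairs and unramified classes is due to Bogomolov (\cite{bo}), and our explicit group is modeled on the groups of nilpotency class two used by Saltman (\cite{sa}) and Bogomolov for Noether's problem. Valuations are applied to Abhyankar's conjecture in \cite{hp}. The decisive valuation here is non-trivial on $k$, and this is why the result depends on the moduli of $C$.

The contents are as follows. Section \ref{secgroup} contains the group theory. In Section \ref{secplane}, we study the cohomology of the complement of a plane curve under monodromy and degeneration, and we construct coverings for curves with a total flex. These results are combined in Section \ref{secproof}.

\tableofcontents

\section{Atoroidal classes and obstructing groups}
\label{secgroup}

\subsection{Commuting pairs}
\label{sscomm}

We introduce the cohomology classes that vanish on commuting pairs, and we recall how valuations produce such pairs.

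Let $\ell\neq p$ be a prime and $n>1$ a power of $\ell$. We put $\Lambda=\BZ/n\BZ$. Let $k_{0}$ be the algebraic closure of $\BF_{p}$ in $k$. We fix a compatible system of primitive $\ell$-power roots of unity in $k_{0}$ and omit Tate twists. For a unit $f$ on a $k_{0}$-scheme $X$, let $(f)\in H^{1}(X,\Lambda)$ denote its Kummer class. The absolute Galois group of a field $F$ is denoted by $G_{F}$. Homomorphisms of profinite groups are assumed to be continuous.

Let $\Pi$ be a profinite group acting trivially on $\Lambda$. A class $\alpha\in H^{2}(\Pi,\Lambda)$ defines a central extension of $\Pi$ by $\Lambda$. For commuting elements $g,g'\in \Pi$, let
\[
\langle g,g'\rangle_{\alpha}\in \Lambda
\]
be the commutator of their lifts. This symbol is additive in $\alpha$, is compatible with pull-back, and is a homomorphism in each variable on the centralizer of the other. For characters $a,b\in H^{1}(\Pi,\Lambda)$, we have
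\begin{equation}
\label{cup}
\langle g,g'\rangle_{a\cup b}=a(g)b(g')-a(g')b(g).
\end{equation}
Let $e_{1},e_{2}$ be the standard basis of $\Zl^{2}$. Then $\alpha\mapsto \langle e_{1},e_{2}\rangle_{\alpha}$ is an isomorphism $H^{2}(\Zl^{2},\Lambda)\rightarrow \Lambda$.

\begin{defn}[{cf.\ \cite{bo}}]
We say that $\alpha\in H^{2}(\Pi,\Lambda)$ is \textit{atoroidal} if $f^{*}\alpha=0$ for every homomorphism $f\colon \Zl^{2}\rightarrow \Pi$.
\end{defn}

\begin{lem}
\label{lemator}
\begin{enumerate}
\item The atoroidal classes form a subgroup of $H^{2}(\Pi,\Lambda)$, and the pull-back of an atoroidal class is atoroidal.
\item Let $\Pi'\subset \Pi$ be an open subgroup. If $\alpha\in H^{2}(\Pi',\Lambda)$ is atoroidal, then so is its corestriction $\cores \alpha\in H^{2}(\Pi,\Lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) is clear. For (ii), let $f\colon \Zl^{2}\rightarrow \Pi$ be a homomorphism. By the double coset formula, $f^{*}\cores\alpha$ is a sum indexed by the orbits of $\Zl^{2}$ in $\Pi/\Pi'$. Each term is the corestriction, from the stabilizer $S\subset \Zl^{2}$, of the pull-back of $\alpha$ by a homomorphism $S\rightarrow \Pi'$. Since $S$ is open, it is isomorphic to $\Zl^{2}$. Hence each term is $0$.
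\end{proof}

For an element $\sigma$ of a profinite group, let $\sigma_{\ell}$ denote its $\ell$-part. Every character with values in $\Lambda$ takes the same value at $\sigma$ and at $\sigma_{\ell}$.

\begin{lem}
\label{lemval}
Let $F$ be a field containing $k_{0}$.
\begin{enumerate}
\item Let $K$ be a henselian valued field with residue field $F$ and divisible value group. Then every homomorphism $\Zl^{2}\rightarrow G_{F}$ lifts to $G_{K}$.
\item Let $x$ be an indeterminate and $\sigma\in G_{F}$. Then there is a homomorphism $f\colon \Zl^{2}\rightarrow G_{F(x)}$ such that the images of $f(e_{1})$ and $f(e_{2})$ in $G_{F}$ are $1$ and $\sigma_{\ell}$ respectively, and such that the Kummer character $G_{F(x)}\rightarrow \Zl$ of $x$ takes the value $1$ at $f(e_{1})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi\rightarrow \Pi'$ be a surjection of profinite groups with pro-$p$ kernel. Then every homomorphism from a pro-$\ell$ group to $\Pi'$ lifts to $\Pi$. Indeed, if $S$ is its image, an $\ell$-Sylow subgroup of the inverse image of $S$ maps isomorphically onto $S$.

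(i) The wild inertia group of $K$ is a pro-$p$ group, and the tame inertia group is trivial because the value group is divisible (\cite[5.2, 5.3]{ep}). Hence the above remark applies to the surjection $G_{K}\rightarrow G_{F}$.

(ii) Let $\Pi\subset G_{F(x)}$ be a decomposition group of the $x$-adic valuation. The Kummer characters of $x$ identify the quotient of $\Pi$ by the wild inertia group with $(\prod_{q\neq p}\BZ_{q}(1))\times G_{F}$. We lift the homomorphism $(a,b)\mapsto (a,\sigma_{\ell}^{b})$ to $\Pi$.
\end{proof}

\subsection{Obstructing groups: a criterion}

Let $G$ be a finite group and $\chi\colon G\rightarrow \Lambda$ a surjection. We put
\[
\tilde{G}=\{(g,t)\in G\times \Zl\mid \chi(g)=t \bmod n\}.
\]
The element $\varepsilon=(1,n)$ is central in $\tilde{G}$. We also write $\chi$ for the composition $\tilde{G}\rightarrow G\rightarrow \Lambda$.

\begin{defn}
\label{defobs}
We say that the pair $(G,\chi)$ is \textit{obstructing} if there is a class $\alpha\in H^{2}(\tilde{G},\Lambda)$ satisfying the following conditions:
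\begin{enumerate}
\item $\langle \varepsilon,g\rangle_{\alpha}=\chi(g)$ for every $g\in \tilde{G}$.
\item The restriction of $\alpha$ to $\Ker(\chi\colon \tilde{G}\rightarrow \Lambda)$ is atoroidal.
\end{enumerate}
\end{defn}

If $(G,\chi)$ is obstructing, then so is $(G,u\chi)$ for every $u\in \Zl^{\times}$. Indeed, $(g,t)\mapsto (g,ut)$ is an isomorphism between the two groups $\tilde{G}$, and it transports $u^{2}\alpha$ to a class with the required properties.

Let $\beta$ denote the connecting homomorphism of the exact sequence $0\rightarrow \Lambda\xrightarrow{n} \BZ/n^{2}\BZ\rightarrow \Lambda\rightarrow 0$.

\begin{lem}
\label{lemcrit}
We put $Q=\Ker(\chi\colon G\rightarrow \Lambda)$. Assume that there is an atoroidal class $\xi\in H^{2}(Q,\Lambda)$ such that $\cores \xi=\beta(\chi)$ in $H^{2}(G,\Lambda)$. Then $(G,\chi)$ is obstructing.
\end{lem}

\begin{proof}
Let $M=\Lambda[G/Q]$ be the group ring and $m_{1}\in M$ its unit element. Let $\aug\colon M\rightarrow \Lambda$ be the augmentation and $\pr\colon M\rightarrow \Lambda$ the coefficient of $m_{1}$. By Shapiro's lemma, the restriction to $Q$ followed by $\pr$ is an isomorphism $H^{2}(G,M)\rightarrow H^{2}(Q,\Lambda)$. Under this isomorphism, the corestriction is induced by $\aug$. Let
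\[
0\rightarrow M\rightarrow E\rightarrow G\rightarrow 1
\]
be the extension corresponding to $\xi$. Since $\cores\xi=\beta(\chi)$, there is a homomorphism $\theta\colon E\rightarrow \BZ/n^{2}\BZ$ lifting $\chi$ such that $\theta(m)=n\cdot \aug(m)$ for $m\in M$. We put
\[
\tilde{E}=\{(e,t)\in E\times \Zl\mid \theta(e)=t \bmod n^{2}\}.
\]
Then $\tilde{E}$ is an extension of $\tilde{G}$ by $I=\Ker (\aug)$. The homomorphism
\[
\delta\colon I\rightarrow \Lambda;\quad \sum_{\sigma\in G/Q}a_{\sigma}\sigma\mapsto -\sum_{\sigma\in G/Q}a_{\sigma}\chi(\sigma)
\]
is $G$-invariant. Let $\alpha\in H^{2}(\tilde{G},\Lambda)$ be the class of the push-out of $\tilde{E}$ by $\delta$.

The element $(m_{1},n)\in \tilde{E}$ lifts $\varepsilon$. Its commutator with a lift of $g\in \tilde{G}$ is $m_{1}-gm_{1}$, and $\delta(m_{1}-gm_{1})=\chi(g)$. This proves condition (i).

We consider a homomorphism from $\Zl^{2}$ to $\Ker(\chi\colon \tilde{G}\rightarrow \Lambda)=Q\times n\Zl$. Let $(q,t)$ and $(q',t')$ be the images of $e_{1}$ and $e_{2}$. The commutator $m\in I$ of their lifts to $\tilde{E}$ is the commutator of lifts of $q$ and $q'$ to $E$. For every $g\in G$, we have
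\[
\pr(gm)=\langle gqg^{-1},gq'g^{-1}\rangle_{\xi}=0,
\]
since $\xi$ is atoroidal. Hence $m=0$, and condition (ii) holds.
\end{proof}

\subsection{Obstructing groups: an example}

\begin{prop}
\label{propex}
There is an obstructing pair $(G,\chi)$ such that $G$ is solvable and $\Ker\chi=p(G)$.
\end{prop}

\begin{proof}
Let $H$ be a cyclic group of order $p$ with generator $\tau$. Let $V$ be the direct sum of three copies of the augmentation ideal of $\Lambda[H]$. It is a free $\Lambda$-module of rank at least $3$. Since $p$ is invertible in $\Lambda$, the endomorphism $\tau-1$ is bijective on $V$ and on the dual $V^{\vee}$. We identify $V\otimes V^{\vee}$ with $\End(V)$. We define a group structure on $N=V^{2}\times V^{\vee}\times \End(V)^{2}$ by
\[
(v,f,T)(v',f',T')=(v+v',\ f+f',\ T+T'+v\otimes f'),
\]
where $v\otimes f'=(v_{1}\otimes f',v_{2}\otimes f')$ for $v=(v_{1},v_{2})$. The commutator of these two elements is
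\begin{equation}
\label{commN}
(0,\ 0,\ v\otimes f'-v'\otimes f).
\end{equation}
The group $H$ acts on $N$. The automorphism
\[
((v_{1},v_{2}),f,(T_{1},T_{2}))\mapsto ((v_{1},v_{1}+v_{2}),f,(T_{1},T_{1}+T_{2}))
\]
of $N$ has order $n$ and commutes with $H$. We let the generator $c=1$ of $\Zl$ act by this automorphism, and we put $E=N\rtimes (H\times \Zl)$, written multiplicatively. Let $\psi\colon E\rightarrow \Zl$ be the projection.

The elements $a_{1}=(0,0,(\mathrm{id},0))$ and $a_{2}=(0,0,(0,\mathrm{id}))$ have order $n$ and are central in $N\rtimes H$. We have $ca_{1}c^{-1}=a_{1}a_{2}$, and the elements $a_{2}$ and $c^{n}$ are central in $E$. Hence $c^{n}a_{1}^{-1}$ is central in $E/\langle a_{2}\rangle$. The closed subgroup that it generates is mapped isomorphically onto $n\Zl$ by $\psi$. Let $G$ be the quotient of $E/\langle a_{2}\rangle$ by this subgroup, and let $\chi\colon G\rightarrow \Lambda$ be induced by $\psi$. Then
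\[
\Ker \chi=(N/\langle a_{2}\rangle)\rtimes H,
\]
and $G$ is finite and solvable. The projection to $G$ and $\psi$ identify $E/\langle a_{2}\rangle$ with $\tilde{G}$, and $c^{n}a_{1}^{-1}$ with $\varepsilon$.

Let $\alpha\in H^{2}(\tilde{G},\Lambda)$ be the class of the central extension $E$. The character $\langle \varepsilon,-\rangle_{\alpha}$ is trivial on the image of $N\rtimes H$ and takes the value $\pm 1$ at $c$. After changing the sign of $\alpha$ if necessary, condition (i) in Definition \ref{defobs} holds.

We prove condition (ii). A homomorphism from $\Zl^{2}$ to $\Ker(\chi\colon\tilde{G}\rightarrow \Lambda)$ has its image in $(N/\langle a_{2}\rangle)\times n\Zl$, and the second factor is central in $E$. Hence it suffices to show that a commutator (\ref{commN}) lying in $\langle a_{2}\rangle$ is trivial. Suppose that $v_{2}\otimes f'-v_{2}'\otimes f=\lambda\cdot \mathrm{id}$ with $\lambda\in \Lambda$. Then $\lambda V$ is a subgroup of $\Lambda v_{2}+\Lambda v_{2}'$, and so it is generated by two elements. Since $V$ is free of rank at least $3$, we have $\lambda=0$.

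Finally, let $N'$ be the intersection of $N$ with the normal closure of $H$ in $N\rtimes H$. Since $\tau-1$ is bijective on $V^{2}\times V^{\vee}$, the group $N'$ maps onto $V^{2}\times V^{\vee}$. By (\ref{commN}), it also contains $\End(V)^{2}$. Hence $N'=N$ and $\Ker\chi\subset p(G)$. The opposite inclusion holds because $n$ is prime to $p$.
\end{proof}

\section{Complements of plane curves}
\label{secplane}

Let $d\ge 4$ be an integer divisible by a prime $\ell\neq p$. From now on, $n$ is the largest power of $\ell$ dividing $d$. Thus $d/n$ is a unit in $\Lambda=\BZ/n\BZ$.

\subsection{Cohomology of the complement}
\label{sscoh}

Let $h\in k[x,y,z]$ be a form of degree $d$ defining a smooth curve $C\subset \BP^{2}$. We put
\[
U=\BP^{2}-C,\qquad W=\BA^{3}-(h=0),\qquad C^{*}=(h=0)-\{0\}\subset \BA^{3}.
\]
Let $\pi$ denote the projections $W\rightarrow U$ and $C^{*}\rightarrow C$. The $n$-th roots of $h$ in $\cO(d/n)$ form a $\Lambda$-torsor over $U$. Let $\chi_{C}\in H^{1}(U,\Lambda)$ be its class, so that $\pi^{*}\chi_{C}=(h)$.

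\begin{lem}
\label{lemcoh}
\begin{enumerate}
\item The $\Lambda$-module $H^{1}(U,\Lambda)$ is free with basis $\chi_{C}$, and $\beta(\chi_{C})=\pm (d/n)\,c_{1}(\cO(1))$ in $H^{2}(U,\Lambda)$.
\item The residue map and the Kummer sequence give isomorphisms
\[
H^{2}(W,\Lambda)\xrightarrow{\ \partial\ } H^{1}(C^{*},\Lambda)\rightarrow \bigl(\Pic(C)/\BZ\cdot\cO(1)\bigr)[n].
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The units on $U$ are constant, and $\Pic(U)$ is cyclic of order $d$ generated by $\cO(1)$. Hence $H^{1}(U,\Lambda)=\Pic(U)[n]$, and $\chi_{C}$ corresponds to a generator $\cO(\pm d/n)$. The formula for $\beta(\chi_{C})$ follows by mapping the sequence $1\rightarrow \mu_{n}\rightarrow \mu_{n^{2}}\rightarrow \mu_{n}\rightarrow 1$ to the Kummer sequence.

(ii) Since $H^{i}(\BA^{3}-\{0\},\Lambda)=0$ for $i=2,3$, the Gysin sequence shows that $\partial$ is bijective. The ring of functions on $C^{*}$ is the graded domain $\bigoplus_{j\ge 0}H^{0}(C,\cO(j))$, whose units are constant. Further $\Pic(C^{*})=\Pic(C)/\BZ\cdot \cO(1)$. This gives the second isomorphism.
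\end{proof}

\begin{defn}
\label{defA}
We put $\Theta=H^{2}(W,\Lambda)$.
\begin{enumerate}
\item We define $J\subset \Theta$ to be the inverse image by $\partial$ of $\pi^{*}H^{1}(C,\Lambda)$.
\item We define $A\subset \Theta$ to be the subgroup of classes whose restriction to the kernel of the character $(h)\colon G_{k(W)}\rightarrow \Lambda$ is atoroidal.
\end{enumerate}
\end{defn}

By Lemma \ref{lemcoh} (ii), the group $J$ is isomorphic to the free $\Lambda$-module $\Pic(C)[n]$. The degree of line bundles gives an exact sequence
\begin{equation}
\label{degseq}
0\rightarrow J\rightarrow \Theta\rightarrow \BZ/d\BZ.
\end{equation}

\begin{prop}
\label{proporder}
Let $(G,\chi)$ be an obstructing pair. Assume that there is a homomorphism $\rho\colon \pi_{1}(U)\rightarrow G$ such that $\chi\circ\rho$ is surjective. Then $A$ contains an element of order $n$.
\end{prop}

\begin{proof}
By Lemma \ref{lemcoh} (i), after multiplying $\chi$ by a unit, we may assume that $\chi\circ \rho=\chi_{C}$. Let $\psi\colon \pi_{1}(W)\rightarrow \Zl$ be the Kummer character of $h$. Then $\tilde{\rho}=(\rho\circ \pi_{*},\psi)$ is a homomorphism $\pi_{1}(W)\rightarrow \tilde{G}$. Let $\alpha$ be as in Definition \ref{defobs}, and let $\alpha_{W}\in \Theta$ be the image of $\tilde{\rho}^{*}\alpha$. Since $\chi\circ\tilde{\rho}=(h)$, we have $\alpha_{W}\in A$.

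We have $k(W)=k(U)(x)$ and $h/x^{d}\in k(U)$. Take $\sigma\in G_{k(U)}$ with $\chi_{C}(\sigma)=1$, and let $f\colon \Zl^{2}\rightarrow G_{k(W)}$ be as in Lemma \ref{lemval} (ii). Then
\[
\tilde{\rho}(f(e_{1}))=(1,d)=\varepsilon^{d/n},\qquad \chi(\tilde{\rho}(f(e_{2})))=1.
\]
Hence $\langle e_{1},e_{2}\rangle_{f^{*}\alpha_{W}}=d/n$, which is a unit in $\Lambda$. Therefore $\alpha_{W}$ has order $n$.
\end{proof}

\subsection{Generic curves: monodromy}
\label{ssmono}

Let $B$ be the affine space over $k_{0}$ of forms of degree $d$, and let $B^{\circ}\subset B$ be the open subset of forms defining smooth curves. The family of the surfaces $C^{*}$ over $B^{\circ}$ is the complement of two disjoint sections in a $\BP^{1}$-bundle over the universal curve. Hence the groups $\Theta\simeq H^{1}(C^{*},\Lambda)$ are the stalks of a locally constant sheaf on $B^{\circ}$. For $h\in B^{\circ}(k)$, the group $\pi_{1}(B^{\circ},h)$ acts on the sequence (\ref{degseq}), trivially on the last term.

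Let $k_{0}(h)\subset k$ be the field generated by the coefficients of $h$. The group $\Gamma_{h}=\Aut(k/k_{0}(h))$ acts on $W$, and its action on $\Theta$ factors through $\pi_{1}(B^{\circ},h)$. An element of $\Gamma_{h}$ induces an automorphism of the field $k(W)$ that fixes $h$ and the roots of unity. Hence $A$ is stable under $\Gamma_{h}$.

\begin{defn}
We say that $h$ has \textit{full monodromy} if $\Gamma_{h}$ and $\pi_{1}(B^{\circ},h)$ have the same image in $\Aut(\Theta)$.
\end{defn}

The next lemma uses the classical arguments for Franchetta's problem and for the irreducibility of vanishing cohomology. We give the proof because we need finite coefficients in every characteristic.

\begin{lem}
\label{lemmono}
\begin{enumerate}
\item The group $\Theta$ has no non-zero element fixed by $\pi_{1}(B^{\circ},h)$.
\item The representation of $\pi_{1}(B^{\circ},h)$ on $J[\ell]$ is irreducible.
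\end{enumerate}
\end{lem}

\begin{proof}
The assertions do not depend on the base point. We may therefore assume that $h$ is the generic form and that $k$ is an algebraic closure of $F=k_{0}(B)$. Let $C_{F}$ be the curve defined by $h$ over $F$.

(i) A fixed element is represented by a line bundle $L$ on $C$ with $L^{\otimes n}\simeq \cO(j)$ for some $j$. The conjugates of $L$ have the same degree as $L$, and so they are isomorphic to $L$. Since multiplication by $n$ is \'etale on the Picard scheme, $L$ defines an $F$-rational point of $\Pic_{C_{F}/F}$. Let $F'$ be the function field of $C_{F}$ and $P\in C_{F}(F')$ the tautological point. As $C_{F'}$ has a rational point, $L$ is represented by a line bundle $L'$ on $C_{F'}$.

The variety of triples $(h,P,P')$ with $P\neq P'$ and $h(P)=h(P')=0$ is a vector bundle over the complement of the diagonal in $\BP^{2}\times \BP^{2}$. It is smooth, and its Picard group is generated by the two pull-backs of $\cO(1)$. The curve $C_{F'}-\{P\}$ is the generic fiber of its projection to the variety of pairs $(h,P)$. Hence $\Pic(C_{F'}-\{P\})$ is generated by $\cO(1)$, and $L'\simeq \cO(a)\otimes \cO(bP)$ for some integers $a$ and $b$.

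It follows that $\cO(nbP)\simeq \cO(j-na)$. If $b\neq 0$, the class of $P$ lies in a subscheme of $\Pic_{C_{F}/F}$ finite over $F$. This is impossible, because $C_{F}$ has positive genus and $P$ is its generic point. Hence $L\simeq \cO(a)$, which represents $0$ in $\Theta$.

(ii) We put $V=J[\ell]\simeq H^{1}(C,\BF_{\ell})$. This representation comes from a locally constant sheaf on $\BP^{N}-\Delta$, where $\BP^{N}$ is the space of curves of degree $d$ and $\Delta$ is the locus of singular curves. The homomorphism $\pi_{1}(B^{\circ})\rightarrow \pi_{1}(\BP^{N}-\Delta)$ is surjective.

To be singular at a given point is a linear condition of codimension $3$. To be singular at two given points has codimension $6$, and to have a singularity other than a node at a given point has codimension $4$. Hence $\Delta$ is an irreducible hypersurface, and its generic member has exactly one singular point, which is a node. Let $I$ be an inertia group at the generic point of $\Delta$. The space of vanishing cycles of a node has dimension $1$ (\cite[XV, \S 3]{sga7}). Hence $V^{I}$ has codimension at most $1$ in $V$.

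Let $V'\subset V$ be a subrepresentation. Then either $V'\subset V^{I}$ or $V=V'+V^{I}$. Thus $I$ acts trivially on one of $V'$ and $V/V'$. By the purity of Zariski-Nagata and the simple connectedness of $\BP^{N}$, that representation is trivial. By (i), the representation $V$ has no non-zero invariant. By Poincar\'e duality, it has no non-zero trivial quotient. Therefore $V'=0$ or $V'=V$.
\end{proof}

\begin{prop}
\label{propmono}
Assume that $h$ has full monodromy. If $A$ contains an element of order $n$, then $J\subset A$.
\end{prop}

\begin{proof}
Let $a\in A$ be of order $n$. By Lemma \ref{lemmono} (i), there is an element $\gamma\in \Gamma_{h}$ that does not fix $(n/\ell)a$. Then $\gamma a-a$ has order $n$, and it belongs to $A\cap J$ by (\ref{degseq}). Hence the image of $A\cap J$ in $J/\ell J\simeq J[\ell]$ is a non-zero subspace stable under $\Gamma_{h}$. By Lemma \ref{lemmono} (ii), it is the whole space. By Nakayama's lemma, we have $A\cap J=J$.
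\end{proof}

\subsection{Generic curves: degeneration}
\label{ssdeg}

We write $d=2r+e$ with $e\in \{0,1\}$, so that $r\ge 2$. We fix distinct elements $\lambda_{1},\ldots,\lambda_{r}\in k_{0}^{\times}$ and put
\begin{equation}
\label{hzero}
q_{i}=xy-\lambda_{i}z^{2},\qquad h_{0}=z^{e}q_{1}\cdots q_{r}.
\end{equation}
The curve $C_{0}=(h_{0}=0)$ is reduced. Its components are the smooth conics $D_{i}=(q_{i}=0)$ and, if $e=1$, the line $(z=0)$. All of them pass through $P_{+}=(0:1:0)$ and $P_{-}=(1:0:0)$, and these are the only singular points of $C_{0}$. The function $u=x/z$ identifies $D_{i}^{\circ}=D_{i}-\{P_{+},P_{-}\}$ with $\Gm$, and it has a simple zero on $D_{i}$ at $P_{+}$.

\begin{defn}
We say that $h\in B^{\circ}(k)$ \textit{degenerates to} $h_{0}$ if there is a discrete valuation ring $R\supset k_{0}$ with fraction field $k_{0}(h)$ such that $h$ has coefficients in $R$ and its reduction is $h_{0}$.
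\end{defn}

In this subsection, we assume that $h$ degenerates to $h_{0}$ and that $k$ is an algebraic closure of $k_{0}(h)$. Let $O$ be a valuation ring of $k$ dominating $R$. It is strictly henselian, its value group is divisible, and its residue field $\kappa$ is algebraically closed.

For $j\colon \Spec k\rightarrow \Spec O$, we have $Rj_{*}\Lambda=\Lambda$. Let $\cX$ be a smooth $O$-scheme. By the smooth base change theorem (\cite[XVI, \S 1]{sga4}), the restriction $H^{i}(\cX,\Lambda)\rightarrow H^{i}(\cX_{k},\Lambda)$ is bijective. Its inverse followed by the restriction to the closed fiber defines
\[
\spe\colon H^{i}(\cX_{k},\Lambda)\rightarrow H^{i}(\cX_{\kappa},\Lambda).
\]
Let $\cC\subset \BP^{2}_{O}$ be the curve defined by $h$. From now on, we regard $C_{0}$ as its closed fiber. The open subscheme $\cC^{\circ}=\cC-\{P_{+},P_{-}\}$ is smooth over $O$, and its generic fiber is $C$.

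\begin{lem}
\label{lemeta}
There is a class $\eta\in H^{1}(C,\Lambda)$ such that the restriction of $\spe(\eta)$ to $D_{i}^{\circ}$ is $m_{i}\cdot(u)$, where $m_{1}=1$, $m_{2}=-1$, and $m_{i}=0$ for $i\ge 3$.
\end{lem}

\begin{proof}
By the semi-stable reduction theorem (\cite{li}), there is a proper birational morphism $\cC'\rightarrow \cC$, defined over a finite extension of $k_{0}(h)$, such that the closed fiber $C_{0}'$ of $\cC'$ is a reduced nodal curve. The scheme $\cC$ is normal, since its generic fiber is smooth and its closed fiber is reduced. Hence $\cC'\rightarrow \cC$ has connected fibers and is an isomorphism near the generic points of $C_{0}$. The strict transform $D_{i}'$ of $D_{i}$ maps isomorphically onto $D_{i}$.

Let $g$ be the genus of $C$ and $b$ the first Betti number of the dual graph of $C_{0}'$. Let $Z_{1}$ be the group of $1$-cycles of this graph with coefficients in $\Lambda$. It has order $n^{b}$. An element of $Z_{1}$ assigns a value in $\Lambda$ to each branch at each node, in such a way that the sum is $0$ at each node and on each component.

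We consider the exact sequence of vanishing cycles (\cite[XIII, \S 2 and XV, \S 3]{sga7})
\[
0\rightarrow H^{1}(C_{0}',\Lambda)\rightarrow H^{1}(C,\Lambda)\rightarrow \bigoplus_{\text{nodes } P}(R^{1}\Psi\Lambda)_{P}.
\]
At a node with local equation $st=a$, where $0\neq a\in O$, the stalk $(R^{1}\Psi\Lambda)_{P}$ is free with basis $(s)=-(t)$. If the image of a class $\eta$ in this stalk is $m\cdot (s)$, then the residues of $\spe(\eta)$ on the two branches are $m$ and $-m$. By the residue theorem on each component, these residues define a homomorphism $H^{1}(C,\Lambda)\rightarrow Z_{1}$ with kernel $H^{1}(C_{0}',\Lambda)$. The source has order $n^{2g}$ and the kernel has order $n^{2g-b}$. Hence this homomorphism is surjective.

The fibers of $\cC'\rightarrow \cC$ over $P_{+}$ and $P_{-}$ are connected, and each meets both $D_{1}'$ and $D_{2}'$. Hence there is a closed path in the dual graph that goes from $D_{1}'$ to $D_{2}'$ through the fiber over $P_{+}$ and returns through the fiber over $P_{-}$. It defines an element of $Z_{1}$ with value $1$ on the branch of $D_{1}'$ over $P_{+}$, value $-1$ on the branch of $D_{2}'$ over $P_{+}$, and value $0$ on every branch of $D_{i}'$ for $i\ge 3$. Let $\eta$ be a lift of this element. A class in $H^{1}(D_{i}^{\circ},\Lambda)=\Lambda\cdot (u)$ is determined by its residue at $P_{+}$, and so $\eta$ has the required property.
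\end{proof}

\begin{prop}
\label{propdeg}
Under the assumptions of this subsection, $J$ is not contained in $A$.
\end{prop}

\begin{proof}
Let $\eta$ be as in Lemma \ref{lemeta}, and let $\alpha\in J$ be the class with $\partial\alpha=\pi^{*}\eta$. We put $\cW=\BA^{3}_{O}-(h=0)$. It is smooth over $O$, with generic fiber $W$ and closed fiber $W_{0}=\BA^{3}_{\kappa}-(h_{0}=0)$. We extend $\alpha$ to $\cW$ and put $\alpha_{0}=\spe(\alpha)\in H^{2}(W_{0},\Lambda)$.

We first compute $\alpha_{0}$. The scheme $\cW$ is the complement of the smooth relative divisor $\pi^{-1}(\cC^{\circ})$ in an open subscheme of $\BA^{3}_{O}$. The residue map of a smooth pair commutes with base change (\cite[XVI, \S 3]{sga4}). Hence the residue of $\alpha_{0}$ along $\pi^{-1}(D_{i}^{\circ})$ is
\begin{equation}
\label{resalpha}
\pi^{*}\spe(\eta)=m_{i}\cdot (x)-m_{i}\cdot(z).
\end{equation}
Here $\pi^{-1}(D_{i}^{\circ})$ is isomorphic to $\Gm^{2}$ by the coordinates $x$ and $z$.

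We put $s=xy$. The coordinates $(x,s,z)$ identify the open subset $(x\neq 0)$ of $\BA^{3}_{\kappa}$ with $\Gm\times \BA^{2}_{\kappa}$. By (\ref{hzero}), the functions $q_{i}=s-\lambda_{i}z^{2}$ and $h_{0}$ depend only on $(s,z)$. Hence $W_{0}\cap (x\neq 0)=\Gm\times W_{1}$, where $W_{1}=\BA^{2}_{\kappa}-(h_{0}=0)$. By the K\"unneth formula, on this open subset we have
\begin{equation}
\label{kunneth}
\alpha_{0}=\alpha_{1}+(x)\cup \nu,\qquad \alpha_{1}\in H^{2}(W_{1},\Lambda),\quad \nu\in H^{1}(W_{1},\Lambda).
\end{equation}
The $\Lambda$-module $H^{1}(W_{1},\Lambda)$ is free, with basis $(q_{1}),\ldots,(q_{r})$ together with $(z)$ if $e=1$. Let $\nu_{i}$ be the coefficient of $(q_{i})$ in $\nu$. Along $\pi^{-1}(D_{i}^{\circ})$, the residue of $\alpha_{1}$ is a multiple of $(z)$, and the residue of $(x)\cup \nu$ is $\pm \nu_{i}\cdot (x)$. Comparing with (\ref{resalpha}), we obtain
\begin{equation}
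\label{num}
\nu_{i}=\pm m_{i},
\end{equation}
where the sign is independent of $i$.

Suppose that $\alpha\in A$. The local ring of $\cW$ at the generic point of $W_{0}$ is the ring of the Gauss valuation of $k(W)$. Its value group is that of $O$, and is therefore divisible. Let $K$ be the fraction field of its henselization, so that $G_{K}\subset G_{k(W)}$. Since $\alpha$ and $(h)$ are defined on $\cW$, their restrictions to $G_{K}$ are the pull-backs of $\alpha_{0}$ and $(h_{0})$ by $G_{K}\rightarrow G_{\kappa(W_{0})}$. By Lemma \ref{lemval} (i), the restriction of $\alpha_{0}$ to the kernel of $(h_{0})\colon G_{\kappa(W_{0})}\rightarrow \Lambda$ is atoroidal.

We put $F=\kappa(s,z)$, so that $\kappa(W_{0})=F(x)$. Let $\sigma\in G_{F}$ be in the kernel of $(h_{0})$, and let $f\colon \Zl^{2}\rightarrow G_{F(x)}$ be as in Lemma \ref{lemval} (ii). The image of $f$ lies in the kernel of $(h_{0})$. Since $f(e_{1})$ is trivial in $G_{F}$, the formulas (\ref{cup}) and (\ref{kunneth}) give
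\[
0=\langle e_{1},e_{2}\rangle_{f^{*}\alpha_{0}}=\nu(\sigma).
\]
Thus $\nu$ vanishes on the kernel of the surjective character $(h_{0})$, and so $\nu$ is a multiple of $(h_{0})$. By (\ref{num}), we have $m_{1}=\cdots =m_{r}$ in $\Lambda$.

If $n>2$, this contradicts $m_{1}=1$ and $m_{2}=-1$. If $n=2$, then $d\equiv 2 \bmod 4$. Hence $d\ge 6$ and $r\ge 3$, and this contradicts $m_{1}=1$ and $m_{3}=0$. Therefore $\alpha\notin A$.
\end{proof}

\subsection{Curves with a total flex}
\label{ssflex}

We return to an arbitrary algebraically closed field $k$ of characteristic $p$. We construct obstructing quotients of $\pi_{1}(U)$ when $C$ has a total flex.

The ramification of an Artin-Schreier covering along a divisor depends only on a finite jet of its equation, and jets can be prescribed on an affine variety. Such approximation is familiar from embedding problems with $p$-group kernel (\cite{ha2}). The next lemma uses it to obtain a morphism to a wildly ramified orbifold curve, as studied in \cite{kp} and \cite{ko}. We state the result in terms of schemes.

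Let $m\ge 5$ be an integer prime to $p$. Let $Y$ be the smooth projective model of the curve $v^{p}-v=t^{m}$. Its genus is $(p-1)(m-1)/2\ge 2$. There is a unique point $\infty\in Y$ at which $t$ has a pole, and this pole has order $p$.

\begin{lem}
\label{lemas}
Let $X$ be a smooth connected affine variety over $k$, and let $Z\subset X$ be a non-empty smooth divisor with trivial normal bundle. Then there exist a connected \'etale Galois covering $T\rightarrow X$ of degree $1$ or $p$ and a morphism $f\colon T\rightarrow Y$ such that $f^{*}\infty=Z\times_{X}T$ as divisors.
\end{lem}

\begin{proof}
Since $X$ is affine, a basis of the conormal bundle lifts to a function $w$ on $X$. Let $X'$ be an open neighborhood of $Z$ on which $w$ generates the ideal of $Z$.

We expand $t$ and $v$ as Laurent series in a uniformizer $\varpi$ of $Y$ at $\infty$. We put $N=pm$, and we let $t_{N}(\varpi)$ and $v_{N}(\varpi)$ be the Laurent polynomials obtained by omitting the terms of degree $\ge N$. Since $N\ge p(m-1)$, we have
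\begin{equation}
\label{trunc}
t_{N}^{m}-(v_{N}^{p}-v_{N})\in k[\varpi].
\end{equation}
The function $t_{N}(w)$ defines a section of the sheaf $\cO(pZ)/\cO(-NZ)$, which is supported on $Z$. Since $X$ is affine, it lifts to a section $\varphi\in \Gamma(X,\cO(pZ))$. Then $\varphi$ generates $\cO(pZ)$ along $Z$. Hence $\varphi$ is a morphism $X\rightarrow \BP^{1}$ whose divisor of poles is $pZ$. Since $\varphi-t_{N}(w)$ is divisible by $w^{N}$ on $X'$, it follows from (\ref{trunc}) that
\[
a=\varphi^{m}-(v_{N}(w)^{p}-v_{N}(w))
\]
is regular on $X'$.

The Artin-Schreier coverings $v^{p}-v=\varphi^{m}$ of $X-Z$ and $v'^{p}-v'=a$ of $X'$ are glued by $v=v'+v_{N}(w)$ to a $\BZ/p\BZ$-torsor over $X$. Let $T$ be one of its connected components. The functions $\varphi$ and $v$ define a morphism $T-Z\times_{X}T\rightarrow Y$ over $\BP^{1}$. Since $T$ is normal and $t\colon Y\rightarrow \BP^{1}$ is finite, it extends to a morphism $f\colon T\rightarrow Y$. Comparing the divisors of poles of $f^{*}t=\varphi$, we obtain $p\cdot f^{*}\infty=p\cdot (Z\times_{X}T)$.
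\end{proof}

\begin{lem}
\label{lemkill}
Let $X$ be a connected variety and $G_{1}$ a finite quotient of $\pi_{1}(X)$. Let $\xi\in H^{2}(G_{1},\Lambda)$ be a class whose image in $H^{2}(X,\Lambda)$ is $0$. Then there is a finite quotient $G$ of $\pi_{1}(X)$ dominating $G_{1}$ such that $\Ker(G\rightarrow G_{1})$ is a cyclic $\ell$-group and the pull-back of $\xi$ to $G$ is $0$.
\end{lem}

\begin{proof}
The canonical map $H^{2}(\pi_{1}(X),\Lambda)\rightarrow H^{2}(X,\Lambda)$ is injective, by the Hochschild-Serre spectral sequence of the universal covering. Hence $\pi_{1}(X)\rightarrow G_{1}$ lifts to the central extension defined by $\xi$. We take for $G$ the image of a lift.
\end{proof}

\begin{lem}
\label{lemcurve}
There exist a finite $\ell$-group quotient $S$ of $\pi_{1}(Y)$ and an atoroidal class $\omega\in H^{2}(S,\Lambda)$ whose image in $H^{2}(Y,\Lambda)$ is the class of a point.
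\end{lem}

\begin{proof}
Let $g\ge 2$ be the genus of $Y$. We put $S_{0}=\pi_{1}(Y)^{\mathrm{ab}}\otimes \Lambda$, so that $H^{1}(S_{0},\Lambda)=H^{1}(Y,\Lambda)\simeq \Lambda^{2g}$. Let $a\cdot b\in \Lambda$ denote the intersection pairing on this module. Applying Lemma \ref{lemkill} finitely many times, we obtain an $\ell$-group quotient $S$ of $\pi_{1}(Y)$ dominating $S_{0}$ on which the kernel of $H^{2}(S_{0},\Lambda)\rightarrow H^{2}(Y,\Lambda)$ vanishes. Then the class $a\cup b\in H^{2}(S,\Lambda)$ is the same for all pairs with $a\cdot b=1$. We call it $\omega$. Its image in $H^{2}(Y,\Lambda)$ is the class of a point.

Let $f\colon \Zl^{2}\rightarrow S$ be a homomorphism. Since $2g>2$, the kernel of $f^{*}\colon \Lambda^{2g}\rightarrow H^{1}(\Zl^{2},\Lambda)=\Lambda^{2}$ contains a member $a$ of a basis of $\Lambda^{2g}$. Since the pairing is perfect, there is an element $b$ with $a\cdot b=1$. Hence $f^{*}\omega=f^{*}a\cup f^{*}b=0$.
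\end{proof}

\begin{prop}
\label{propflex}
Assume that the smooth curve $C$ has a total flex. Then there is an obstructing pair $(G,\chi)$ such that $G$ is solvable and belongs to $\pi_{A}(U)$.
\end{prop}

\begin{proof}
Let $X\rightarrow U$ be the connected $\Lambda$-torsor defined by $\chi_{C}$. Let $L$ be the tangent line at a total flex. The restriction of $h$ to $L$ is the $d$-th power of a linear form. Hence $X\rightarrow U$ has a section over $L\cap U\simeq \BA^{1}$. Its image $Z$ is a smooth divisor on $X$, and its normal bundle is trivial because $\Pic(\BA^{1})=0$. Let $T\rightarrow X$ and $f\colon T\rightarrow Y$ be as in Lemma \ref{lemas}, and let $S$ and $\omega$ be as in Lemma \ref{lemcurve}.

Let $T'$ be a connected component of the pull-back by $f$ of the $S$-covering of $Y$. Each step of the tower $T'\rightarrow T\rightarrow X\rightarrow U$ is an \'etale Galois covering with solvable group. Hence the Galois group $G_{1}$ of its Galois closure is solvable. Let $Q_{1}'\subset Q_{1}\subset G_{1}$ be the subgroups corresponding to $T$ and $X$. The character $\chi_{C}$ factors through a character $\chi$ of $G_{1}$ with kernel $Q_{1}$, and $\pi_{1}(T)\rightarrow S$ factors through $Q_{1}'$. Let $\xi_{1}\in H^{2}(Q_{1},\Lambda)$ be the corestriction of the pull-back of $\omega$ to $Q_{1}'$. By Lemma \ref{lemator}, it is atoroidal.

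The corestriction corresponds to the trace in \'etale cohomology, and the trace of the class of a divisor is the class of its direct image. The direct image of $f^{*}\infty=Z\times_{X}T$ in $U$ is $[T:X]\cdot (L\cap U)$. Hence the image of $\cores\xi_{1}\in H^{2}(G_{1},\Lambda)$ in $H^{2}(U,\Lambda)$ is $[T:X]\,c_{1}(\cO(1))$. The degree $[T:X]$ is a unit in $\Lambda$. By Lemma \ref{lemcoh} (i), there is a multiple $\xi$ of $\xi_{1}$ such that $\cores\xi-\beta(\chi)$ has image $0$ in $H^{2}(U,\Lambda)$.

By Lemma \ref{lemkill}, this difference vanishes on a finite solvable quotient $G$ of $\pi_{1}(U)$ dominating $G_{1}$. Let $Q\subset G$ be the inverse image of $Q_{1}$. The pull-back of $\xi$ to $Q$ is atoroidal, and its corestriction to $G$ is $\beta(\chi)$. By Lemma \ref{lemcrit}, the pair $(G,\chi)$ is obstructing.
\end{proof}

Smooth curves with a total flex exist. Indeed, let $h=y^{d}+xh_{1}$, where $h_{1}$ is a general form of degree $d-1$. The curve $(h=0)$ is smooth on $(x\neq 0)$ by Bertini's theorem. It meets the line $(x=0)$ only at $(0:0:1)$, where it is smooth because $h_{1}(0,0,1)\neq 0$.

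\section{Comparison of Galois groups}
\label{secproof}

We keep the notation of Section \ref{secplane}. We first show that obstructing groups do not occur when $h$ satisfies the conditions of Subsections \ref{ssmono} and \ref{ssdeg}. We then find such a form over the given field.

\begin{thm}
\label{thmnon}
Let $h\in B^{\circ}(k)$ be a form that has full monodromy and degenerates to $h_{0}$. Let $(G,\chi)$ be an obstructing pair. Then $G$ does not belong to $\pi_{A}(U)$.
\end{thm}

\begin{proof}
Suppose that $U$ has a connected $G$-torsor. Let $k_{1}$ be the algebraic closure of $k_{0}(h)$ in $k$, and let $U_{1}=\BP^{2}_{k_{1}}-(h=0)$. The torsor is defined over $U_{1}\times_{k_{1}}\Spec R_{1}$ for a finitely generated $k_{1}$-subalgebra $R_{1}\subset k$. Its geometric generic fiber over $\Spec R_{1}$ is connected. Hence so is its fiber at a general closed point (\cite[9.7.7]{ega}), and $G\in \pi_{A}(U_{1})$. The hypotheses on $h$ are unchanged if we replace $k$ by $k_{1}$. We may therefore assume that $k=k_{1}$.

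By Proposition \ref{proporder}, the group $A$ contains an element of order $n$. By Proposition \ref{propmono}, we have $J\subset A$. This contradicts Proposition \ref{propdeg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Since $d$ is not a power of $p$, we can choose a prime $\ell\neq p$ dividing $d$. Let $C$ be defined by a form $h\in B^{\circ}(k)$ that has full monodromy and degenerates to $h_{0}$.

Let $G$ be the group of Proposition \ref{propex}. Then $G/p(G)\simeq \Lambda$ belongs to $\pi_{A}(\BP^{2}-C)$ by Lemma \ref{lemcoh} (i), and $G$ does not by Theorem \ref{thmnon}. This proves (i). Property (ii) follows from Proposition \ref{propflex} applied to $C'$ and Theorem \ref{thmnon} applied to $C$.

Suppose that the coefficients of a form $h$ are algebraically independent over $\BF_{p}$. Then $k_{0}(h)$ is the function field of $B$, and $h$ has full monodromy. The order of vanishing at the point $h_{0}\in B$ is a discrete valuation of this field, and it shows that $h$ degenerates to $h_{0}$. This proves the last assertion of the theorem.

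It remains to find a suitable form when $k$ is only assumed to be transcendental over $k_{0}$. Let $B'\rightarrow B^{\circ}$ be the connected finite \'etale Galois covering defined by the action of $\pi_{1}(B^{\circ})$ on $\Theta$. The polynomials of degree at most $2$ on $B$ vanishing at $h_{0}$ define an immersion of $B-\{h_{0}\}$ into a projective space. Let $B_{1}\subset B$ be the reduced zero locus of $\dim B-1$ general such polynomials.

By Bertini's irreducibility theorem (\cite[I, \S 6]{jo}), the inverse image of $B_{1}$ in $B'$ is an irreducible curve. Hence $B_{1}\cap B^{\circ}$ is an irreducible curve. Further $B_{1}$ meets $B-B^{\circ}$ in finitely many points, and every component of $B_{1}$ has dimension at least $1$. Therefore $B_{1}$ is an irreducible curve containing $h_{0}$.

Since $k$ is algebraically closed and $k\neq k_{0}$, the function field of $B_{1}$ embeds in $k$ over $k_{0}$. Let $h\in B^{\circ}(k)$ be the corresponding form. The fiber of $B'$ over the generic point of $B_{1}$ is connected, and so $h$ has full monodromy. The local ring of the normalization of $B_{1}$ at a point over $h_{0}$ shows that $h$ degenerates to $h_{0}$.
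\end{proof}

\end{document}
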